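\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\def \R{\mathbb R}
\def \Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Stresses via meets and joins]{Stresses in frameworks via meets and joins of the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that, for every graph, the planar frameworks with distinct vertices and at least $k$ independent self-stresses are described by meet-join conditions on the vertices alone. No genericity is assumed. The number of conditions is linear in the number of vertices, which is the optimal order, and in general position one condition suffices. In every dimension we determine exactly the configurations of distinct points at which such a description is valid for all graphs. We also settle Karpenkov's conjecture on strong geometric conditions: it is false as stated, and it becomes true if negations are allowed.
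\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a graph $G$ and place its vertices at distinct points. {\it Can one tell whether the resulting framework has a nonzero self-stress by taking joins and intersections, starting from the vertices and nothing else?} We show that in the plane one always can, and we find all the exceptions in higher dimensions.

\vspace{2mm}

{\noindent\bf Background.}
The geometric study of stresses goes back to J.C.~Maxwell~\cite{Max}. N.L.~White and W.~Whiteley~\cite{WW} proved that the stressed realizations of a generically isostatic graph are the zeros of one bracket polynomial, the pure condition. For small graphs this polynomial has a synthetic meaning: the triangular prism leads to the configuration of Desargues, and $K_{3,3}$ to that of Pascal. Finding such a meaning in general is a problem of Cayley factorization~\cite{Whi}.

B.~Sturmfels and W.~Whiteley~\cite{SW} showed that in rank at least three every multihomogeneous bracket polynomial with integer coefficients becomes a meet-join expression after multiplication by a product of brackets. S.~Apel and J.~Richter-Gebert~\cite{AR} reduced the size of this multiplier in the plane. The resulting criterion gives no information where the multiplier vanishes.

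\vspace{2mm}

{\noindent\bf Geometric conditions for self-stresses.}
F.~Doray, O.~Karpenkov and J.~Schepers~\cite{DKS} found conditions in the plane for graphs with at most eight vertices. Karpenkov~\cite{Kar} treated arbitrary graphs. His main theorem concerns non-parallelizable tensegrities on planar frameworks in general position, and its conditions involve $\deg v-3$ unknown lines at each vertex $v$. He called conditions without unknown elements {\it strong}, conjectured that strong conditions always suffice, and proposed a graph on ten vertices as a test case.

O.~Karpenkov and C.~M\"uller~\cite{KM} treated sufficiently generic frameworks in $\R^d$ with degrees at most $d+1$. Recently O.~Karpenkov and B.~Schulze~\cite{KS} removed the bound on the degrees, at the cost of auxiliary variables and under non-degeneracy assumptions. They eliminate these variables for the ten-vertex graph. According to~\cite{KS}, Miroshnikov~\cite{Mir} has announced a system of $2730$ meet-join equations for this particular graph, and no single such equation is equivalent to its pure condition.

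\vspace{2mm}

{\noindent\bf Results.}
All our conditions are strong, and they detect the dimension of the space of self-stresses.
\begin{itemize}
\item In the plane, fewer than $9n$ conditions of polynomial length suffice for every graph on $n$ vertices and all frameworks with distinct vertices. For ten vertices this gives at most $59$ conditions. Some graphs need $n/4$ (Theorem~\ref{plane}).
\item In general position one condition suffices. Non-parallelizable tensegrities are described by strong conditions and their negations, and the negations cannot be avoided (Theorem~\ref{generic}).
\item In dimension $d\ge3$ the analogue of the first statement is false. It fails exactly at the configurations that we call split (Theorem~\ref{space}).
\end{itemize}

Simulating arithmetic by ruler constructions is von Staudt's idea, and it is also the method of~\cite{SW,AR}. For configurations with no vanishing brackets, the existence of some strong condition can be deduced from~\cite{SW}. What is new here is the exact control of where the constructions degenerate. This includes configurations from which no projective frame can be constructed, so that only part of the arithmetic is available. We also use stress matrices~\cite{Con}, their expression through the Gale transform~\cite{Alf}, and the description of bipartite stresses by E.~Bolker and B.~Roth~\cite{BR}. The facts we need about them are proved below.

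\vspace{2mm}

{\noindent\bf Organization of the paper.}
Section~1 contains the definition of self-stresses and the basic example. In Section~2 we define strong conditions and formulate the main results. Section~3 develops the arithmetic of meets and joins. We apply it to the plane in Section~4 and to higher dimensions in Section~5. Section~6 is devoted to Karpenkov's conjecture.

\section{Setting up the problem}

Throughout the paper $d\ge2$ and $r=d+1$. The graph $G$ is simple, has $n$ vertices and $m$ edges, and $\beta(G)$ is its first Betti number.

\begin{definition}
A {\it configuration} $P$ assigns a point of $\R P^d$ to every vertex $v$ of $G$. We represent this point by a nonzero vector $p_v\in\R^r$.
\begin{itemize}
\item A {\it self-stress} of the framework $G(P)$ is a family of real numbers $w_{uv}=w_{vu}$, indexed by the edges, such that
$$
\sum_{v:\ uv\in E(G)} w_{uv}\,p_u\wedge p_v=0 \quad\hbox{for every vertex $u$.}
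$$
\item The dimension of the space of self-stresses is denoted by $s(G,P)$.
\item We call $P$ {\it proper} if its points are distinct and span $\R P^d$.
\end{itemize}
\end{definition}

The number $s(G,P)$ is projectively invariant and does not depend on the representing vectors. In an affine chart we recover the usual self-stresses. For distinct points, the forces $w_{uv}\,p_u\wedge p_v$ form the equilibrium force-loads of~\cite{Kar}. A configuration of distinct points is proper in its own span, and the case where this span is a line is elementary.

\begin{lemma}\label{line}
If the points of $P$ are distinct, then $s(G,P)\le\beta(G)$. Equality holds if they lie on a line.
\end{lemma}

\begin{proof}
A self-stress vanishes on an edge with an end of degree one. Hence a forest has no nonzero self-stress, which gives the inequality. On a line we have $p_u\wedge p_v=c_{uv}\omega$ with a fixed bivector $\omega$ and $c_{uv}=-c_{vu}\ne0$. Equilibrium then says that $(w_{uv}c_{uv})$ is a circulation on $G$.
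\end{proof}

\begin{example}\label{cube}
Take distinct points $a_1,\ldots,a_4$ on a line in $\R P^3$, and distinct points $b_1,\ldots,b_4$ on a line skew to it. Join $a_i$ to $b_j$ for $i\ne j$; this is the graph of the cube. The framework has a nonzero self-stress if and only if the two quadruples have the same cross-ratio (see the computation in Subsection~\ref{splitproof}).

On the other hand, sums and intersections of the eight points produce only subspaces $X_1\oplus X_2$, where each summand is zero, one of the given points, or a whole line. Their incidences do not depend on the cross-ratios. So meets and joins cannot detect this self-stress.
\end{example}

Thus there are two tasks: to construct conditions that remain correct in special positions, and to find the positions where this is impossible.

\section{Strong geometric conditions}

In Subsection~2.1 we define strong conditions in any dimension. In Subsection~2.2 we recall the genericity notions of~\cite{Kar}. The main results are stated in Subsection~2.3.

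\subsection{Expressions and conditions}

\begin{definition}
{\it Expressions} and their {\it ranks} are defined recursively. A vertex is an expression of rank $1$. Let $X$ and $Y$ be expressions of ranks $\rho$ and $\sigma$.
\begin{itemize}
\item If $\rho+\sigma\le d$, the {\it join} $X\vee Y$ is an expression of rank $\rho+\sigma$.
\item If $\rho+\sigma>r$, the {\it meet} $X\cap Y$ is an expression of rank $\rho+\sigma-r$.
\end{itemize}
At a configuration $P$ an expression is either {\it degenerate} or has a {\it value}, which is a linear subspace of $\R^r$ of dimension equal to the rank. The value of a vertex $v$ is $\langle p_v\rangle$. The value of a join is the sum of the two values, provided that this sum is direct. The value of a meet is the intersection of the two values, provided that they span $\R^r$. In all other cases, in particular when $X$ or $Y$ is degenerate, the expression is degenerate.
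\end{definition}

\begin{definition}
A {\it strong condition} is a pair of expressions with ranks adding up to $r$, written $X\vee Y$. It {\it fails} at $P$ if both expressions have values and these values are complementary. Otherwise it is {\it fulfilled}. Its {\it length} is the number of distinct subexpressions, that is, the number of steps of the construction. A {\it system} of conditions is fulfilled if all its members are.
\end{definition}

For $d=2$ these are the strong geometric conditions of~\cite{Kar}, where a degenerate expression is said to be ``true''. A strong condition is the vanishing of a simple expression in the Cayley algebra~\cite{DRS}, which is a polynomial in the vectors $p_v$. In particular, it is fulfilled on a closed set.

\subsection{General position and non-parallelizable tensegrities}

Let $d=2$, and let $G$ be connected with all degrees at least $3$. We use the following notions from~\cite{Kar}.

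A framework is {\it in general position} if, for every simple cycle with fewer than $n$ vertices, the edges of the cycle span distinct lines, no three of which are concurrent.

A self-stress is {\it non-parallelizable} if the following holds at every vertex: the sums of the forces over nonempty proper subsets of the incident edges are nonzero, and two such sums are proportional only if the subsets are equal or complementary.

Karpenkov's conjecture~\cite[Conjecture~1]{Kar}, a variant of a conjecture in~\cite{DKS}, asserts that for each $G$ some system of strong conditions singles out, among the frameworks in general position, those with a non-parallelizable self-stress.

\subsection{Formulation of the main results}

\begin{theorem}\label{plane}
Let $d=2$, $n\ge4$ and $1\le k\le\beta(G)$. There is an explicit system of at most $9n-31$ strong conditions, each of length $O(n^2(n+m))$, such that a configuration $P$ of distinct points fulfills the system if and only if $s(G,P)\ge k$.

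If $G$ is a cycle and $k=1$, then every system with this property has at least $n/4$ conditions.
\end{theorem}

By Lemma~\ref{line}, larger values of $k$ do not occur. The assumption that the points are distinct, which is also made in the main theorem of~\cite{Kar}, cannot be dropped (Example~\ref{coincide}).

\begin{theorem}\label{generic}
Let $d=2$, let $G$ be connected with all degrees at least $3$, and let $1\le k\le\beta(G)$. Consider frameworks $G(P)$ in general position with distinct vertices.

$($i$)$ The inequality $s(G,P)\ge k$ is equivalent to a single strong condition of length $O(n^2(n+m))$.

$($ii$)$ The existence of a non-parallelizable self-stress is equivalent to a finite Boolean combination of strong conditions.

$($iii$)$ For a certain generically isostatic graph on seven vertices, the existence of a non-parallelizable self-stress is not equivalent to any system of strong conditions. Hence Karpenkov's conjecture is false as stated.
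\end{theorem}

The next definition generalizes the position of the points in Example~\ref{cube}.

\begin{definition}
A proper configuration is {\it split} if there is a decomposition $\R^r=V_1\oplus V_2$ such that every vertex lies in $V_1$ or in $V_2$, and each $V_i$ contains at least $\dim V_i+2$ vertices.
\end{definition}

Since the points are distinct, $\dim V_i\ge2$. So no planar configuration is split. In $\R P^3$ the split configurations are those lying on two skew lines with at least four points on each.

\begin{theorem}\label{space}
Let $d\ge2$.

$($i$)$ For every graph $G$ and every $k\ge1$ there is a finite system of strong conditions with the following two properties. Every configuration $P$ with $s(G,P)\ge k$ fulfills it. Every proper non-split configuration $P$ that fulfills it has $s(G,P)\ge k$.

$($ii$)$ For every split configuration $P$ there is a graph $G$ on its vertices with the following two properties. We have $s(G,P)=0$. Every strong condition that is fulfilled by all proper configurations $Q$ with $s(G,Q)\ge1$ is also fulfilled by $P$.
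\end{theorem}

One auxiliary point removes all the exceptions.

\begin{corollary}
For every $d$, $G$ and $k$ there is a finite system of strong conditions on the vertices and one more point $p_0$ with the following property. If $P$ is proper and $p_0$ lies on no hyperplane spanned by vertices, then the system is fulfilled if and only if $s(G,P)\ge k$.
\end{corollary}

\begin{proof}
Add $p_0$ to $G$ as an isolated vertex. The enlarged configuration is proper. If it were split, then each $V_i$ would be spanned by vertices of $P$, and so neither could contain $p_0$. Now apply Theorem~\ref{space}({\it i}).
\end{proof}

\section{Arithmetic of meets and joins}

In Subsection~3.1 we represent functions by constructed points, using operations that never degenerate. In Subsection~3.2 we show how to combine several non-vanishing requirements into one strong condition.

Fix $r$ vertices $e_1,\ldots,e_r$, called {\it basic}. We use the same letter for a vertex and for its vector.

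\subsection{Constructible functions}

Let $U$ be a set of configurations in which the basic vertices form a basis, and fix representing vectors for each $Q\in U$. Then the coordinates $x_1,\ldots,x_r$ of a vertex $x$ in this basis are functions on $U$.

\begin{definition}
For $i\ne j$, denote by $C_{ij}=C_{ij}(U)$ the set of functions $\varphi:U\to\R$ for which some expression has the value $\langle e_i+\varphi(Q)e_j\rangle$ at every $Q\in U$.
\end{definition}

The expression $e_i$ shows that $0\in C_{ij}$.

\begin{lemma}\label{rules}
Let $i,j,l$ be distinct indices.

$($a$)$ If an expression has a value $\langle\xi\rangle$ with $\xi_i\ne0$ at every point of $U$, then $\xi_j/\xi_i\in C_{ij}$.

$($b$)$ If $\varphi\in C_{ij}$, $\psi\in C_{jl}$ and $\chi\in C_{il}$, then $\chi\pm\varphi\psi\in C_{il}$.

$($c$)$ If $\varphi,\varphi'\in C_{ij}$, the difference $\varphi-\varphi'$ vanishes nowhere, and $\chi\in C_{il}$, then $\chi/(\varphi-\varphi')\in C_{jl}$.

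Each of these constructions takes $O(r)$ steps.
\end{lemma}

\begin{proof}
For ({\it a}), join the point with the basic vertices other than $e_i,e_j$, and intersect the result with $e_i\vee e_j$.

For ({\it b}) and ({\it c}) we work in the plane spanned by $e_i,e_j,e_l$. The common point of two distinct lines $\ell,\ell'$ of this plane is the value of $\ell\cap(\ell'\vee K)$, where $K$ is the join of the remaining basic vertices (omitted if $r=3$). We abbreviate this to $\ell\cap\ell'$, and write $xy$ for $x\vee y$. Put
$$
a=e_i+\varphi e_j,\quad a'=e_i+\varphi'e_j,\quad b=e_j+\psi e_l,\quad c=e_i+\chi e_l.
$$
Then
$$
\begin{aligned}
y&=ae_l\cap ce_j=\langle e_i+\varphi e_j+\chi e_l\rangle,\\
y'&=cb\cap ae_l=\langle e_i+\varphi e_j+(\chi+\varphi\psi)e_l\rangle,
\end{aligned}
$$
and
$$
\begin{aligned}
yb\cap e_ie_l&=\langle e_i+(\chi-\varphi\psi)e_l\rangle,\\
y'e_j\cap e_ie_l&=\langle e_i+(\chi+\varphi\psi)e_l\rangle,\\
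ya'\cap e_je_l&=\langle(\varphi-\varphi')e_j+\chi e_l\rangle.
\end{aligned}
$$
Every join here is a join of two distinct points; for $ya'$ this uses $\varphi\ne\varphi'$. In the five meets the two lines are distinct because, respectively, $e_j\notin ae_l$, $b\notin ae_l$, $b\notin e_ie_l$, $e_j\notin e_ie_l$ and $y\notin e_je_l$.
\end{proof}

We call a set $I$ of at least two indices {\it linked} if $1\in C_{ij}$ for all distinct $i,j\in I$. By ({\it a}) the relation $1\in C_{ij}$ is symmetric, and by ({\it b}) it is transitive on distinct indices.

\begin{lemma}\label{ring}
Let $\{i,i'\}$ be linked and let $j\ne i,i'$. Then $C_{ij}=C_{i'j}$ and $C_{ji}=C_{ji'}$, and these sets are additive groups. If $I$ is linked and $|I|\ge3$, then the sets $C_{ij}$ with $i,j\in I$ all coincide and form a ring with unit.
\end{lemma}

\begin{proof}
By Lemma~\ref{rules}({\it b}) we have $C_{ij}\pm1\cdot C_{i'j}\subset C_{ij}$ and $C_{ji}\pm C_{ji'}\cdot1\subset C_{ji}$. The same holds with $i$ and $i'$ interchanged. This proves the first statement. If $|I|\ge3$, any two ordered pairs of distinct indices in $I$ are connected by changes of one index at a time, so the sets coincide. They are closed under products by Lemma~\ref{rules}({\it b}).
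\end{proof}

Now let $I_1,I_2,\ldots$ be disjoint linked sets. For $\alpha\ne\beta$, the group $C_{ij}$ with $i\in I_\alpha$ and $j\in I_\beta$ does not depend on $i$ and $j$. We denote it by $C^{\alpha\beta}$. We also put $C^\alpha=C_{ii'}$ for one fixed ordered pair of distinct indices $i,i'\in I_\alpha$. It contains $0$ and $1$, but for $|I_\alpha|=2$ it need not be closed under addition.

A function $\lambda$ is a {\it multiplier} of $C^{\alpha\beta}$ if $\lambda C^{\alpha\beta}\subset C^{\alpha\beta}$. The multipliers of $C^{\alpha\beta}$ form a ring.

\begin{lemma}\label{blockrules}
Let $\alpha,\beta,\gamma$ be distinct.

$($a$)$ We have $C^{\alpha\beta}C^{\beta\gamma}\subset C^{\alpha\gamma}$.

$($b$)$ If $\chi\in C^\alpha$, $c\in C^{\alpha\beta}$ and $c'\in C^{\beta\alpha}$, then $\chi+cc'\in C^\alpha$.

$($c$)$ All elements of $C^\alpha$ and of $C^\beta$ are multipliers of $C^{\alpha\beta}$.

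$($d$)$ If $\varphi,\varphi'\in C^\alpha$ and $\varphi-\varphi'$ vanishes nowhere, then $1/(\varphi-\varphi')$ is a multiplier of $C^{\alpha\beta}$.
\end{lemma}

\begin{proof}
The first three statements are instances of Lemma~\ref{rules}({\it b}), and the last one is Lemma~\ref{rules}({\it c}).
\end{proof}

\subsection{Tests}

\begin{definition}
A {\it test} is a strong condition $Y_1\vee\ldots\vee Y_r$ such that, at every configuration, each $Y_i$ is either degenerate or has the value $\langle e_i\rangle$. The set of configurations at which the test fails is its {\it domain}. A set of configurations is {\it testable} if it is the domain of a test.
\end{definition}

For example, the domain of $e_1\vee\ldots\vee e_r$ consists of the configurations in which the basic vertices form a basis.

\begin{lemma}\label{guard}
Let $U$ be testable, let $X$ be an expression of rank $1$, and let $H$ be a join of $d$ vertices, at least one of which is basic. Then the set of $Q\in U$ at which $X$ and $H$ have values and $X\not\subset H$ is testable. Apart from the construction of $X$, the length of the test grows by $O(r)$.

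In particular, $U\cap\{x_j\ne0\}$ is testable for every vertex $x$, and $U\cap\{\varphi\ne0\}$ is testable for every $\varphi\in C_{ij}(U)$.
\end{lemma}

\begin{proof}
Let $e_i$ occur in $H$. In the test for $U$ replace $Y_i$ by
$$
(X\vee Y_i)\cap H.
$$
If this expression has a value, then the value is the only common point of a line and a hyperplane, both of which contain $e_i$. So the new condition is a test. It is fulfilled outside $U$, because there either some $Y_l$ is degenerate or the basic vertices are dependent. On $U$ the new expression has a value exactly when $X$ and $H$ have values and $X\not\subset H$.

For the last statement take $H$ to be the join of the basic vertices other than $e_j$.
\end{proof}

\section{Frameworks in the plane}

In this section $d=2$. In Subsection~4.1 we show that, once a projective frame has been constructed, the self-stresses can be counted with no further degeneration. Subsection~4.2 treats general position. In Subsection~4.3 we construct a linear number of frames that serve all configurations, apart from an elementary family, and prove Theorem~\ref{plane}. Subsection~4.4 contains an example with coincident vertices.

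\subsection{One condition for each chart}

A {\it chart} is a testable set of configurations together with a choice of the vectors $e_1,e_2,e_3$ for which $\{1,2,3\}$ is linked.

The simplest chart comes from four vertices $e_0,e_1,e_2,e_3$. It consists of the configurations in which they form a {\it frame}, that is, no three of them are collinear. It is testable by Lemma~\ref{guard}. If we scale the vectors so that $e_0=e_1+e_2+e_3$, then $\{1,2,3\}$ is linked by Lemma~\ref{rules}({\it a}).

Fix a chart, and let $U$ be the set of its configurations with distinct points. By Lemma~\ref{ring} the sets $C_{ij}(U)$ coincide with one ring $C$. A ring operation in $C$ takes a bounded number of steps.

Affine coordinates of a vertex $x$ are not available on all of $U$, since $x$ may lie on any prescribed line. The next lemma avoids this difficulty by projecting $x$ to conics that have no real points at infinity.

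\begin{lemma}\label{quadratic}
The vectors of the non-basic vertices can be chosen on $U$ so that, for every vertex $x$, all the products $x_ix_j$ belong to $C$. They are constructed in a bounded number of steps.
\end{lemma}

\begin{proof}
For basic vertices the products are $0$ or $1$. Let $x$ be non-basic. Since $x$ is distinct from $e_1$, we have $(x_2,x_3)\ne(0,0)$ on $U$. Since $\pm1\in C$, the points $(1:-1:0)$, $(0:1:-1)$ and $(1:0:1)$ are values of expressions. Construct
$$
\begin{aligned}
y&=(x\vee e_1)\cap(e_2\vee e_3)=(0:x_2:x_3),\\
y'&=\big(y\vee(1:-1:0)\big)\cap(e_1\vee e_3)=(x_2:0:x_3),\\
y''&=\big(y'\vee(0:1:-1)\big)\cap(e_1\vee e_2)=(x_2:x_3:0).
\end{aligned}
$$
These are perspectivities whose centers lie on neither of the lines involved, so they do not degenerate. The lines $y\vee e_1$ and $y''\vee(1:0:1)$ have coordinates $(0,x_3,-x_2)$ and $(x_3,-x_2,-x_3)$. The cross product of these vectors is
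$$
-(x_2^2+x_3^2,\ x_2x_3,\ x_3^2),
$$
and its first coordinate never vanishes. So the two lines are distinct. By Lemma~\ref{rules}({\it a}), applied to their common point, $x_2x_3/(x_2^2+x_3^2)$ and $x_3^2/(x_2^2+x_3^2)$ belong to $C$.

Therefore all entries of the matrix $\ell_1\ell_1^T/|\ell_1|^2$, where $\ell_1=x\times e_1=(0,x_3,-x_2)^T$, belong to $C$. By symmetry the same holds for $\ell_i=x\times e_i$ with $i=2,3$. The matrix
$$
N=\sum_{i=1}^3\frac{\ell_i\ell_i^T}{|\ell_i|^2}
$$
is positive semidefinite with kernel $\langle x\rangle$. Hence its adjugate equals $c\,xx^T$ with $c>0$. The adjugate has entries in $C$, and we replace $x$ by $\sqrt c\,x$.
\end{proof}

\begin{proposition}\label{onechart}
Fix a chart and $1\le k\le m$.

$($i$)$ There is a test that fails at a configuration $Q$ of distinct points if and only if $Q$ belongs to the chart and $s(G,Q)<k$. It needs $O(n^2(n+m))$ steps in addition to those for the chart.

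$($ii$)$ Let $f$ be an integer polynomial in the coordinates of the non-basic vertices, homogeneous in each vertex. There is a test that fails at a configuration $Q$ of distinct points if and only if $Q$ belongs to the chart and $f(Q)\ne0$.
\end{proposition}

\begin{proof}
Choose the vectors as in Lemma~\ref{quadratic}. Let $\varphi\in C$, and let $X$ be an expression with value $\langle e_1+\varphi e_2\rangle$ on $U$. Apply Lemma~\ref{guard} to the chart, to $X$, and to $H=e_1\vee e_3$. Among configurations of distinct points, the resulting test fails exactly on $U\cap\{\varphi\ne0\}$. So it remains to find suitable elements of $C$. For ({\it ii}) we take $f^2$, which has even degree in each vertex.

For ({\it i}), let $R$ be the $m\times3n$ matrix whose row for the edge $uv$ has the block $p_u\times p_v$ at $u$, the block $p_v\times p_u$ at $v$, and zeros elsewhere. Then $s(G,Q)=m-\operatorname{rank}R$. Put $L=R^TR$. Each entry of $L$ is an integer combination of terms $x_ix_jy_{i'}y_{j'}$, where $xy$ is an edge. Thus $L$ has entries in $C$.

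Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues of $L$. These eigenvalues are nonnegative, so $\sigma_j\ne0$ if and only if $\operatorname{rank}R\ge j$. Hence
$$
s(G,Q)<k\quad\Longleftrightarrow\quad \sigma_{m-k+1}\ne0.
$$
If $m-k+1>3n$, take $\varphi=0$. Otherwise take $\varphi=\tau_{m-k+1}$, where $\tau_j=j!\,\sigma_j$. Newton's identities give $\tau_0=1$ and
$$
\tau_j=\sum_{i=1}^j(-1)^{i-1}\frac{(j-1)!}{(j-i)!}\,\tau_{j-i}\operatorname{tr}L^i,
$$
so $\tau_j\in C$. Only $O(n+m)$ entries of $L$ can be nonzero. Therefore the powers $L,L^2,\ldots,L^{3n}$ take $O(n^2(n+m))$ ring operations, and the recursion takes $O(n^2)$ more.
\end{proof}

\subsection{Frameworks in general position}

\begin{lemma}\label{frame}
Let all degrees of a connected graph $G$ be at least $3$. Then $G$ has four vertices that form a frame in every framework in general position.
\end{lemma}

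\begin{proof}
If $n=4$, then $G=K_4$, and its triangles are non-degenerate. Let $n\ge5$. An end of a longest path has all its neighbors on the path, so $G$ has a cycle of length at least $4$ with a chord. If this cycle is Hamiltonian, the chord divides it into two shorter cycles of total length $n+2\ge7$. In either case $G$ has a cycle of length between $4$ and $n-1$.

Take four consecutive vertices of this cycle. Any three of them consist of an edge of the cycle and one more vertex. If that vertex were on the line of the edge, then three edge lines of the cycle would pass through it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}$($i$)$]
Apply Proposition~\ref{onechart}({\it i}) to the chart of the four vertices given by Lemma~\ref{frame}.
\end{proof}

\subsection{Proof of Theorem~\ref{plane}}

\begin{lemma}\label{cover}
For $n\ge4$ there are $8n-31$ charts, each constructed in $O(n)$ steps, that cover all configurations of $n$ distinct points with no $n-1$ points on a line.
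\end{lemma}

\begin{proof}
Order the vertices. One chart is that of the first four vertices. Each of the other charts depends on the following data:
\begin{itemize}
\item a triple $T$ among the first four vertices;
\item one of two fixed labelings $T=\{e_1,e_2,z\}$, chosen so that they have different vertices $e_2$;
\item a vertex $e_3\notin T$ other than the first vertex outside $T$.
\end{itemize}
There are $4\cdot2\cdot(n-4)$ choices. Let $A$ be the set of vertices outside $T$ that precede $e_3$. Let $U_0$ be the testable set on which $e_1,e_2,e_3$ form a basis, $z_1z_2\ne0$, and $x_1\ne0$ for all $x\in A$. Scale $e_2$ so that $z_1=z_2$. Then $\{1,2\}$ is linked, so $C_{13}(U_0)$ is an additive group. Hence it contains
$$
\tau=\sum_{x\in A}\frac{x_3}{x_1}.
$$
The set $U_0\cap\{\tau\ne0\}$ is testable. After replacing $e_3$ by $\tau e_3$ we have $1\in C_{13}$ on this set, so it is a chart.

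Let $P$ be as in the statement, and suppose that its first four points do not form a frame. Then some triple $T$ of them lies on a line $\ell$. At least two vertices are off $\ell$. Let $v$ be the first of them and $e_3$ the second. The line through $v$ and $e_3$ meets $\ell$ in one point, so for one of the two labelings it avoids $e_2$.

For this labeling $v_1\ne0$ and $v_3\ne0$. Every other $x\in A$ lies on $\ell$ and differs from $e_2$, so $x_1\ne0$ and $x_3=0$. Also $z_1z_2\ne0$. Thus $P\in U_0$ and $\tau(P)=v_3/v_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
The system consists of tests of two kinds.

The tests of the first kind are those of Proposition~\ref{onechart}({\it i}) for the charts of Lemma~\ref{cover}.

There is a test of the second kind for each vertex $o$ with $\beta(G-o)<k$. Choose a tree $T_o$ on the vertices other than $o$ that contains a maximal forest of $G-o$. The domain of the test is the set where $o,u,v$ are non-collinear for every edge $uv$ of $T_o$. This set is testable: take $e_1=o$, let $e_2e_3$ be an edge of $T_o$, and apply Lemma~\ref{guard} with $X=u$ and $H=o\vee v$ for the other edges.

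On this domain, the union of $T_o$ with all the edges from $o$ has no nonzero self-stress. Indeed, a leaf of $T_o$ has two non-collinear edges in the union, so both have zero stress, and we remove the leaves one by one. At most $\beta(G-o)$ edges of $G$ lie outside this union. Hence $s(G,Q)\le\beta(G-o)<k$ on the domain.

There are at most $9n-31$ tests in total, and every configuration of distinct points with $s(G,P)\ge k$ fulfills all of them. Conversely, let the points of $P$ be distinct and let $s(G,P)<k$. By Lemma~\ref{line}, $P$ is not collinear. If no $n-1$ of its points are on a line, then a test of the first kind fails. Otherwise all vertices except one, say $o$, lie on a line $\ell$, and $o\notin\ell$. By Lemma~\ref{line},
$$
\beta(G-o)=s(G-o,P)\le s(G,P)<k.
$$
So the test of the second kind for $o$ belongs to the system, and it fails at $P$.

It remains to prove the lower bound. If a strong condition contains a meet, then an innermost meet has the form $(a\vee b)\cap(a'\vee b')$ with vertices $a,b,a',b'$. If it contains no meet, it is the collinearity of three vertices. In both cases the condition is fulfilled whenever a certain set of at most four vertices is collinear.

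Given fewer than $n/4$ conditions, place all these vertices at distinct points of one line, and the remaining vertices at distinct points off the line. All the conditions are fulfilled. But the cycle has a vertex with two non-collinear edges. A self-stress vanishes on these two edges, and hence on the remaining path.
\end{proof}

\subsection{Coincident vertices}

The following example shows that it is not enough to assume that adjacent vertices are distinct.

\begin{example}\label{coincide}
Subdivide each edge $y_iy_j$ of $K_4$ by a vertex $u_{ij}$. Place $y_1,\ldots,y_4$ at $(0,0,1)$ and $u_{ij}$ at $(1,t_{ij},0)$, with six distinct numbers $t_{ij}=t_{ji}$. As in Example~\ref{cube}, whether a strong condition is fulfilled does not depend on these numbers.

A self-stress is a family $c_{ij}=-c_{ji}$ with $\sum_jc_{ij}=\sum_jc_{ij}t_{ij}=0$ for every $i$. Take $(\tau_i)=(0,1,3,7)$ and $t_{ij}=\tau_i+\tau_j$. Then $c_{ij}=\lambda_i\lambda_j(\tau_i-\tau_j)$ is a nonzero solution, where $\lambda\ne0$ satisfies $\sum\lambda_i=\sum\lambda_i\tau_i=\sum\lambda_i\tau_i^2=0$.

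Now change $t_{34}$ only. The equations for $i=1,2$ and the first equation for $i=3$ still force $c$ to be a multiple of this solution, which has $c_{34}\ne0$. The second equation for $i=3$ then forces $c=0$.
\end{example}

\section{Frameworks in higher dimensions}

In Subsections~5.1--5.3 we prove Theorem~\ref{space}({\it i}), and in Subsection~5.4 we prove Theorem~\ref{space}({\it ii}). The first part is a consequence of the following statement.

\begin{proposition}\label{certificate}
For every proper non-split configuration $P$ there is a test that fails at $P$ and whose domain contains only configurations $Q$ with $s(G,Q)\le s(G,P)$. For fixed $G$ and $d$, finitely many tests serve all such $P$.
\end{proposition}

Indeed, the required system consists of the tests for those $P$ that have $s(G,P)<k$.

\subsection{Blocks}

Choose the basic vertices so that they form a basis at $P$. If there are no other vertices, the test $e_1\vee\ldots\vee e_r$ is sufficient, since independent points carry no nonzero self-stress. So we assume $n>r$.

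Form the bipartite graph in which a non-basic vertex $x$ is joined to $e_i$ when $x_i\ne0$ at $P$. Its components that contain non-basic vertices are called {\it blocks} and denoted by $B_1,\ldots,B_t$. The other components are single basic vertices. Let $I_\alpha$ be the set of indices of the basic vertices in $B_\alpha$, and let $\nu_\alpha$ be the number of its non-basic vertices. We order the blocks so that $\nu_1\ge\nu_2\ge\ldots$. Since the points are distinct, $|I_\alpha|\ge2$.

As $P$ is not split, the blocks cannot be divided into two groups each having at least two non-basic vertices. Therefore $\nu_\alpha=1$ for all $\alpha\ge2$, and one of the following holds.
\begin{itemize}
\item {\it Case A:} $t\le2$ and $|I_1|\ge3$.
\item {\it Case B:} $t\le2$ and $|I_1|=2$, say $I_1=\{1,2\}$.
\item {\it Case C:} $t=3$ and $\nu_1=\nu_2=\nu_3=1$.
\end{itemize}

Choose a spanning tree in each block. In Case~B every non-basic vertex of $B_1$ is joined to both $e_1$ and $e_2$, and we choose a tree containing all the edges at $e_1$.

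Let $U$ be the set of configurations in which the basic vertices form a basis and the coordinates corresponding to tree edges are nonzero. In Case~B we also require
$$
x_2\ne0,\qquad x_1y_2-x_2y_1\ne0
$$
for all distinct non-basic $x,y\in B_1$. The last inequality says that $x$ is not on the hyperplane $y\vee e_3\vee\ldots\vee e_r$. So $U$ is testable by Lemma~\ref{guard}, and $P\in U$.

Since a tree has no cycles, we can choose the vectors on $U$ so that all the coordinates corresponding to tree edges equal $1$. By Lemma~\ref{rules}({\it a}) and transitivity, every $I_\alpha$ is then linked.

Let $x\in B_\alpha$ be non-basic and let $e_j\in B_\beta$. We call the coordinate $x_j$ {\it inner} if $\alpha=\beta$, and {\it of type $\alpha\beta$} otherwise. The latter coordinates vanish at $P$. Some coordinate $x_i$ with $i\in I_\alpha$ equals $1$, so Lemma~\ref{rules}({\it a}) gives the following.
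\begin{itemize}
\item The coordinates of type $\alpha\beta$ belong to $C^{\alpha\beta}$.
\item In Case~A the inner coordinates of $B_1$ belong to the ring $C^1$.
\item In Case~B we have $x_1=1$ and $x_2\in C^1$ for all non-basic $x\in B_1$, where we take $C^1=C_{12}$.
\end{itemize}
In a block with $\nu_\alpha=1$ all inner coordinates equal $1$.

A {\it loop} is a product of two coordinates of types $\alpha\beta$, $\beta\alpha$, or of three coordinates of types $\alpha\beta$, $\beta\gamma$, $\gamma\alpha$. We say that it {\it passes through} the blocks involved. By Lemma~\ref{blockrules}({\it a}), a loop through $B_\alpha$ has the form $cc'$ with $c\in C^{\alpha\beta}$ and $c'\in C^{\beta\alpha}$ for some $\beta$. Hence it belongs to $C^\alpha$. Since $t\le3$, every loop passes through at least one of any two given blocks. By Lemma~\ref{blockrules}({\it c}) we conclude that
\begin{equation}\label{loops}
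\hbox{every loop is a multiplier of every group $C^{\alpha\beta}$.}
\end{equation}

\subsection{A determinant that bounds the number of self-stresses}

For $Q\in U$, let $W(Q)$ be the space of symmetric $n\times n$ matrices $\Omega$ with $\sum_v\Omega_{uv}p_v=0$ for all $u$. Equilibrium at $u$ means that $\sum_vw_{uv}p_v$ is a multiple of $p_u$. So the self-stresses of $G(Q)$ correspond bijectively to the matrices in $W(Q)$ that vanish at all non-edges $uv$, $u\ne v$.

For a non-basic vertex $x$ define $\delta_x\in\R^n$ by $\delta_x(x)=1$, $\delta_x(e_i)=-x_i$, and $\delta_x(y)=0$ for the other non-basic $y$. These vectors form a basis of the linear dependencies among the vertices. Hence $W(Q)$ consists of the matrices
\begin{equation}\label{gale}
\Omega=\sum_{x,y}b_{xy}\,\delta_x\delta_y^T,\qquad b_{xy}=b_{yx},
\end{equation}
and here $b_{xy}=\Omega_{xy}$. This description is valid over any field. Each entry $\Omega_{uv}$ is a linear form in the variables $b_{xy}$, whose coefficients are integer polynomials in the coordinates.

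The off-diagonal entries span the dual space of $W(P)$, and those at non-edges span a subspace of codimension $s(G,P)$. So there is a set $N$ of pairs of distinct vertices, containing exactly $s(G,P)$ edges of $G$, such that the forms $\Omega_{uv}$ with $uv\in N$ are a basis of this dual space. Let $f$ be the determinant of these forms. Then $f(P)\ne0$.

If $f(Q)\ne0$, then a self-stress of $G(Q)$ is determined by its values on the edges in $N$. Thus
\begin{equation}\label{bound}
Q\in U,\ f(Q)\ne0\quad\Longrightarrow\quad s(G,Q)\le s(G,P).
\end{equation}

\begin{lemma}\label{balanced}
The determinant $f$ is an integer polynomial in inner coordinates and loops.
\end{lemma}

\begin{proof}
If a vertex $u$ lies in no block, then $\Omega_{uv}=0$ on $W(P)$. So all pairs in $N$ consist of vertices of blocks, and $f$ involves only inner coordinates and coordinates of types $\alpha\beta$.

Take independent variables $h_\alpha$, and put $h_v=h_\alpha$ for $v\in B_\alpha$. Multiply every coordinate of type $\alpha\beta$ by $h_\alpha/h_\beta$. Then $\delta_x(u)$ is multiplied by $h_x/h_u$, and the coefficient of $b_{xy}$ in $\Omega_{uv}$ is multiplied by $h_xh_y/(h_uh_v)$. Hence $f$ is multiplied by a Laurent monomial in the $h_\alpha$. This substitution does not change the coordinates of $P$, and $f(P)\ne0$. So the monomial is $1$.

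Therefore, in each monomial of $f$, the number of factors whose type begins with $\alpha$ equals the number of factors whose type ends with $\alpha$. Such factors can be grouped into loops.
\end{proof}

Let $f_0$ be obtained from $f$ by setting all coordinates of types $\alpha\beta$ equal to zero. In Case~B we regard $f_0$ as an element of the ring
$$
\Lambda=\Z\Big[x_2,\ \frac1{x_2},\ \frac1{x_2-y_2}\Big],
$$
where $x\ne y$ run over the non-basic vertices of $B_1$. One of the $x_2$ equals $1$, and the others are treated as indeterminates. Elements of $\Lambda$ define functions on $U$.

\begin{lemma}\label{unit}
In Case~B the element $f_0$ is invertible in $\Lambda$. In Case~C we have $f_0=\pm1$.
\end{lemma}

\begin{proof}
In Case~C all inner coordinates equal $1$, so $f_0=f(P)$. At $P$, each form $\Omega_{uv}$ with $uv\in N$ equals one of the variables $b_{xy}$ up to sign. A nonzero determinant of such forms is $\pm1$.

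Consider Case~B. If $t=2$, let $\delta$ be the vector $\delta_y$ of the non-basic vertex $y\in B_2$. At $P$ it has entries $\pm1$ on $B_2$ and zero elsewhere. If $t=1$, omit everything below that concerns $B_2$. Let $\Gamma$ be the graph of all pairs not in $N$. Since $f(P)\ne0$, the framework $\Gamma(P)$ has no nonzero self-stress. This implies three properties of $\Gamma$.
\begin{enumerate}
\item The graph $\Gamma$ induces a forest on $B_1$. This follows from Lemma~\ref{line}.
\item At most two vertices of $B_1$ are adjacent to all of $B_2$. Otherwise a dependency $\lambda$ among three of them would give the self-stress $\lambda\delta^T+\delta\lambda^T$.
\item The graph $\Gamma$ is not complete on $B_2$. Otherwise $\delta\delta^T$ would be a self-stress.
\end{enumerate}

Suppose that $f_0$ is not invertible. Then it lies in a maximal ideal of $\Lambda$, with some residue field $K$. Give the coordinates $x_2$ their values in $K$, and set all non-inner coordinates equal to zero. We get a configuration over $K$ in which $B_1$ consists of distinct points of a line. Since $f_0$ vanishes in $K$, there is a nonzero matrix $\Omega$ of the form~(\ref{gale}) over $K$ that vanishes at all pairs in $N$. Write
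$$
\Omega=\Omega'+\lambda\delta^T+\delta\lambda^T+c\,\delta\delta^T,
$$
where $\Omega'$ is supported on $B_1\times B_1$, and where $\lambda$ and the rows of $\Omega'$ are dependencies among the vertices of $B_1$.

A nonzero dependency among distinct points has at least three nonzero entries. So $\lambda=0$ by~(2), and $c=0$ by~(3). Each nonzero row of $\Omega'$ has at least two nonzero off-diagonal entries. If $\Omega'\ne0$, this produces a cycle of $\Gamma$ in $B_1$, contrary to~(1). Hence $\Omega=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{certificate}}

By~(\ref{bound}) it is enough to find a testable subset of $U\cap\{f\ne0\}$ that contains $P$.

\vspace{1mm}

{\noindent\it Case A.}
Every loop passes through $B_1$. So the ring $C^1$ contains all loops and all inner coordinates, and $f\in C^1$ by Lemma~\ref{balanced}. By Lemma~\ref{guard}, $U\cap\{f\ne0\}$ is testable.

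\vspace{1mm}

{\noindent\it Case B.}
By Lemma~\ref{unit}, $f_0$ vanishes nowhere on $U$. If $t=1$, then $f=f_0$ and we take $U$ itself.

Let $t=2$. By Lemma~\ref{blockrules}({\it c}),({\it d}) the generators of $\Lambda$ are multipliers of $C^{12}$. Hence so are all elements of $\Lambda$, including $1/f_0$. Each monomial of $f-f_0$ contains a loop. By~(\ref{loops}), its other factors and the factor $1/f_0$ can be absorbed into the coordinate of type $12$ of this loop. So
$$
\frac f{f_0}=1+\sum_i c_ic_i',\qquad c_i\in C^{12},\quad c_i'\in C^{21}.
$$
By Lemma~\ref{blockrules}({\it b}), $f/f_0\in C^1$. Hence $U\cap\{f\ne0\}$ is testable.

\vspace{1mm}

{\noindent\it Case C.}
By Lemmas~\ref{balanced} and~\ref{unit} we can write $\pm f=g+h$. Here $g-1$ is an integer combination of nonempty products of loops that avoid $B_1$, and $h$ is an integer combination of products of loops with at least one loop through $B_1$.

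By~(\ref{loops}), $g-1$ is a sum of terms $cc'$ with $c\in C^{23}$ and $c'\in C^{32}$. By Lemma~\ref{blockrules}({\it b}), $g$ belongs to both $C^2$ and $C^3$. Hence $U'=U\cap\{g\ne0\}$ is testable. It contains $P$, since $g(P)=1$.

Restrict all functions to $U'$. By Lemma~\ref{blockrules}({\it d}), $1/g$ is a multiplier of $C^{21}$ and of $C^{31}$. By~(\ref{loops}), $h$ is a sum of terms $cc'$ with $c\in C^{1\beta}$, $c'\in C^{\beta1}$ and $\beta\in\{2,3\}$. Therefore $h/g$ is a sum of the same kind, and
$$
\pm\frac fg=1+\frac hg\in C^1.
$$
Hence $U'\cap\{f\ne0\}$ is testable, and it contains $P$.

\vspace{1mm}

In all three cases the test depends only on the basic vertices, the ordered blocks, the trees and the set $N$. There are finitely many choices of these data. This proves Proposition~\ref{certificate} and Theorem~\ref{space}({\it i}).
\qed

\begin{remark}
The proof gives no polynomial bound on the size of the system. However, if $n\ge d+2$ and no $d+1$ vertices lie in a hyperplane, then one condition of polynomial length suffices. Indeed, normalize to $1$ all coordinates of one non-basic vertex and the first coordinate of each of the others. Then $\{1,\ldots,r\}$ is linked, and all coordinates belong to one ring $C^1$. The computation in Proposition~\ref{onechart}({\it i}) now applies, with $p_u\wedge p_v$ in place of $p_u\times p_v$.
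\end{remark}

\subsection{Split configurations}\label{splitproof}

We prove Theorem~\ref{space}({\it ii}). Let $P$ be split with respect to $V_1\oplus V_2$. The vertices in $V_i$ span $V_i$.

\vspace{1mm}

{\noindent\it Step 1: the graph.}
In $V_1$ choose a basis consisting of vertices, and two more vertices $x,y$. Since $x$ and $y$ are not proportional, there are two vertices $e,e'$ of this basis such that
$$
x=ae+a'e'+\ldots,\qquad y=be+b'e'+\ldots,
$$
and the numbers $A_1=ab'$ and $A_2=a'b$ are different.

We may assume that $A_1\ne-A_2$ as well. Indeed, if $A_1=-A_2$, then $A_1\ne0$ and $b\ne0$, and we exchange the roles of $y$ and $e$. This replaces $(A_1,A_2)$ by $(-A_1,-2A_1)/b^2$.

Make the same choices in $V_2$, and mark them with a bar. Put
$$
\Delta=A_1\bar A_2-A_2\bar A_1.
$$
Interchanging $\bar e$ and $\bar e'$ replaces $\Delta$ by $A_1\bar A_1-A_2\bar A_2$. These two numbers cannot both vanish, because $A_1^2\ne A_2^2$ and $(\bar A_1,\bar A_2)\ne(0,0)$. So we may assume that $\Delta\ne0$ at $P$.

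The edges of $G$ join each of the $\dim V_1+2$ chosen vertices of $V_1$ to each of the $\dim V_2+2$ chosen vertices of $V_2$, except for the four pairs $x\bar x$, $y\bar y$, $e\bar e$, $e'\bar e'$.

\vspace{1mm}

{\noindent\it Step 2: its self-stresses.}
Let $Q(\theta,\bar\theta)$ be obtained from $P$ by varying the parameters $\theta=(a,a',b,b')$ and $\bar\theta=(\bar a,\bar a',\bar b,\bar b')$. Equilibrium at $u\in V_1$ says that $\sum_vw_{uv}p_v$ lies in $\langle p_u\rangle\cap V_2=0$, and similarly at vertices of $V_2$.

So a self-stress is a matrix, indexed by the chosen vertices of $V_1$ and of $V_2$, whose rows and columns are dependencies and which vanishes at the four excluded pairs. The first two of these pairs leave the matrices
$$
\mu\,\delta_x\delta_{\bar y}^T+\mu'\,\delta_y\delta_{\bar x}^T.
$$
The other two pairs give the equations
$$
a\bar b\,\mu+b\bar a\,\mu'=0,\qquad a'\bar b'\mu+b'\bar a'\mu'=0.
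$$
Their determinant is $\Delta$. Hence $s(G,Q)\ge1$ if and only if $\Delta=0$. In particular $s(G,P)=0$. In Example~\ref{cube} the ratios $A_1/A_2$ and $\bar A_1/\bar A_2$ are the two cross-ratios.

\vspace{1mm}

{\noindent\it Step 3: conditions that fail at $P$.}
Let $E$ be a strong condition that fails at $P$. We claim that the parameters of $P$ have Zariski open neighborhoods $\Theta,\bar\Theta\subset\R^4$ such that $Q(\theta,\bar\theta)$ is proper and $E$ fails at it for all $(\theta,\bar\theta)\in\Theta\times\bar\Theta$.

We show by induction that, on such a product, each subexpression of $E$ has a value $X_1(\theta)\oplus X_2(\bar\theta)$. Here $X_i\subset V_i$ has constant dimension and is a regular function of its own parameters. This is clear for vertices.

Sums and intersections of such subspaces are computed separately in $V_1$ and $V_2$. A join has a value if and only if both of its component sums are direct. A meet has a value if and only if its two component sums are $V_1$ and $V_2$. Each of these requirements is a maximal rank condition on $\theta$ alone or on $\bar\theta$ alone, and it holds at $P$. So it holds after shrinking $\Theta$ and $\bar\Theta$. The same argument applies to the final relation of $E$ and to the distinctness of the points. This proves the claim.

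Take a point of $\Theta$ with $a'bb'\ne0$, and vary $a$. All but finitely many values of $a$ keep the point in $\Theta$. So $A_1/A_2$ takes all but finitely many real values on $\Theta$. The same is true of $\bar A_1/\bar A_2$ on $\bar\Theta$. Choosing a common value, we obtain a proper configuration $Q$ with $s(G,Q)\ge1$ at which $E$ fails. This proves Theorem~\ref{space}({\it ii}).
\qed

\section{The conjecture on strong geometric conditions}

In this section $d=2$. We prove the corrected form of the conjecture in Subsection~6.1, and give a counterexample to the original form in Subsection~6.2.

\subsection{Proof of Theorem~\ref{generic}({\it ii})}

We use coordinates in the frame given by Lemma~\ref{frame}. By Proposition~\ref{onechart}({\it ii}), it is enough to describe the property by a Boolean combination of equations $f=0$, where each $f$ has integer coefficients and is homogeneous in every vertex.

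Divide the configurations into finitely many classes according to the first nonzero coordinate of each vertex, and normalize this coordinate to $1$. Divide further according to which minors of the equilibrium matrix $R$ vanish. On each class, Cramer's rule gives a basis $w^1,\ldots,w^s$ of the self-stresses whose entries are integer polynomials in the coordinates.

A self-stress $w$ is non-parallelizable if and only if finitely many vectors $\Phi(w)$ are nonzero. Each $\Phi(w)$ is a sum of forces at a vertex, or the cross product of two such sums. A real vector space is not a finite union of proper algebraic subsets. So a non-parallelizable self-stress exists if and only if none of the polynomial maps
$$
(z_1,\ldots,z_s)\mapsto\Phi(z_1w^1+\ldots+z_sw^s)
$$
is identically zero. The coefficients of these maps are integer polynomials in the coordinates. Homogenizing them, we obtain the required Boolean combination.
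\qed

\subsection{Proof of Theorem~\ref{generic}({\it iii})}

We work in an affine chart, with a parameter $a$ close to $1$. Start with the wheel that has hub $h=(0,0)$ and rectangular rim
$$
q_1=(1,1),\quad q_2=(-a,1),\quad q_3=(-a,-2),\quad q_4=(1,-2).
$$
Let the spokes act on the hub with the forces
$$
F_1=(1,1),\quad F_2=(-1,1/a),\quad F_3=(-1/2,-1/a),\quad F_4=(1/2,-1).
$$
They sum to zero. For each side of the rim, the spoke forces at its two ends have opposite components along that side. So these forces extend to a self-stress of the wheel.

Now replace $q_1$ by a triangle $t_0t_2t_4$, with $t_0$ on the line $hq_1$, $t_2$ on $q_2q_1$, and $t_4$ on $q_4q_1$. The three edges at $q_1$ become the {\it bars} $ht_0$, $q_2t_2$, $q_4t_4$. Their lines do not depend on $a$. Fix $t_0,t_2,t_4$ generically on these lines, and denote the resulting framework by $G(P_a)$.

The graph $G$ has $7$ vertices and $11$ edges, and all its degrees are at least $3$. It consists of two isostatic pieces joined by three disjoint bars, so it is generically isostatic.

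\vspace{1mm}

{\noindent\it General position.}
For $a=1$ the edge lines of the wheel are
$$
y=\pm x,\quad y=\pm2x,\quad x=\pm1,\quad y=1,\quad y=-2.
$$
Three of them are concurrent only at $h,q_1,\ldots,q_4$. The sides of the generic triangle add only the triple points $t_0,t_2,t_4$. A simple cycle of $G$ contains at most two edges at each vertex, and at most two of the three bars. So $G(P_1)$ is in general position, and hence so is $G(P_a)$ for $a$ close to $1$.

\vspace{1mm}

{\noindent\it The self-stress.}
Give the bars the forces of the edges that they replace. These forces are concurrent and sum to zero, so they form an equilibrium load on the triangle $t_0t_2t_4$. A non-degenerate triangle resolves every equilibrium load. We obtain a self-stress of $G(P_a)$ with the forces $F_1,\ldots,F_4$ at $h$.

Every vertex other than $h$ has three edges on distinct lines. These vertices induce a connected subgraph, and every edge has an end among them. Therefore the self-stress is unique up to a factor, is nonzero on all edges, and is non-parallelizable at these six vertices.

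At the hub, the slopes of $F_1$, $F_2$, $F_3$, $F_4$, $F_1+F_2$, $F_1+F_4$, $F_1+F_3$ are
$$
1,\quad -\frac1a,\quad \frac2a,\quad -2,\quad \infty,\quad 0,\quad 2-\frac2a.
$$
They are distinct for all $a\ne1$ close to $1$, while for $a=1$ the last two coincide.

Thus $G(P_a)$ has a non-parallelizable self-stress for all $a\ne1$ close to $1$, and $G(P_1)$ has none. A system of strong conditions is fulfilled on a closed set, so it cannot distinguish $P_1$ from these configurations $P_a$.
\qed

\begin{remark}
This counterexample uses only the fact that non-parallelizability is not a closed property. If ``non-parallelizable'' is replaced by ``nonzero'', then the conjecture is true by Theorem~\ref{plane}, for all frameworks with distinct vertices and without the assumption of general position.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alf} A.Y.~Alfakih, {\it On the universal rigidity of generic bar frameworks}, Contrib. Discrete Math., vol.~5 (2010), pp.~7--17.

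\bibitem{AR} S.~Apel, J.~Richter-Gebert, {\it Cayley factorization and the area principle}, Discrete Comput. Geom., vol.~55 (2016), pp.~203--227.

\bibitem{BR} E.D.~Bolker, B.~Roth, {\it When is a bipartite graph a rigid framework?}, Pacific J. Math., vol.~90 (1980), pp.~27--44.

\bibitem{Con} R.~Connelly, {\it Rigidity and energy}, Invent. Math., vol.~66 (1982), pp.~11--33.

\bibitem{DKS} F.~Doray, O.~Karpenkov, J.~Schepers, {\it Geometry of configuration spaces of tensegrities}, Discrete Comput. Geom., vol.~43 (2010), pp.~436--466.

\bibitem{DRS} P.~Doubilet, G.-C.~Rota, J.~Stein, {\it On the foundations of combinatorial theory. IX. Combinatorial methods in invariant theory}, Studies in Appl. Math., vol.~53 (1974), pp.~185--216.

\bibitem{Kar} O.~Karpenkov, {\it The combinatorial geometry of stresses in frameworks}, Discrete Comput. Geom., vol.~65 (2021), pp.~43--89. We follow the version of December 2015, arXiv:1512.02563.

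\bibitem{KM} O.~Karpenkov, C.~M\"uller, {\it Geometric criteria for realizability of tensegrities in higher dimensions}, SIAM J. Discrete Math., vol.~35 (2021), pp.~637--660.

\bibitem{KS} O.~Karpenkov, B.~Schulze, {\it Phantoms of frameworks and their stressability}, arXiv:2612.13977 (2026).

\bibitem{Max} J.C.~Maxwell, {\it On reciprocal figures and diagrams of forces}, Philos. Mag., ser.~4, vol.~27 (1864), pp.~250--261.

\bibitem{Mir} Miroshnikov, {\it Strong incidence equations and self-stress strata for Karpenkov's ten-vertex framework}, announcement, cited after~\cite{KS}.

\bibitem{SW} B.~Sturmfels, W.~Whiteley, {\it On the synthetic factorization of projectively invariant polynomials}, J. Symbolic Comput., vol.~11 (1991), pp.~439--453.

\bibitem{Whi} N.L.~White, {\it Multilinear Cayley factorization}, J. Symbolic Comput., vol.~11 (1991), pp.~421--438.

\bibitem{WW} N.L.~White, W.~Whiteley, {\it The algebraic geometry of stresses in frameworks}, SIAM J. Algebraic Discrete Methods, vol.~4 (1983), pp.~481--511.

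\end{thebibliography}

\end{document}
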